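\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Tb}{\overline{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title[Diffusive limit of radiative heat transfer]{A direct proof of the diffusive limit of the radiative heat transfer system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghattassi, Huo and Masmoudi on the radiative heat transfer system: weak solutions exist globally, they converge to the solution of a nonlinear diffusion equation, and they do so at an algebraic rate when the limit is regular and positive. Periodic, Dirichlet and Robin conditions are treated together. Solutions are obtained by monotone iteration, one relative entropy inequality gives both the uniform bounds and the rate, and strong convergence follows from an $H^{-1}$ estimate. No Galerkin scheme, averaging lemma or Young measure is needed. The proof covers $C^1$ domains and square integrable incoming radiation, and it also shows that weak solutions are unique. Two points of the original statement need correction, and we explain them.
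\end{abstract}
\keywords{Radiative transfer system, Diffusive limit, Monotone iteration, Duality, Relative entropy}

\maketitle
\tableofcontents

\section{Introduction}

A hot semitransparent material, such as cooling glass, transports heat by conduction and by radiation. In a grey medium, the temperature $T_\eps(t,x)$ and the radiative intensity $\psi_\eps(t,x,\beta)$ in the direction $\beta\in\Sp$ satisfy, in dimensionless variables,
\begin{align}
\partial_tT_\eps&=\Delta T_\eps+\frac1{\eps^2}\langle\psi_\eps-T_\eps^4\rangle,\label{eq:T}\\
\partial_t\psi_\eps+\frac1\eps\beta\cdot\nabla\psi_\eps&=-\frac1{\eps^2}(\psi_\eps-T_\eps^4).\label{eq:psi}
\end{align}
Here $\langle\cdot\rangle=\int_{\Sp}\cdot\,d\beta$, and $\eps$ is the scaled mean free path of the photons. We take $0<\eps\le1$; any other upper bound would only change constants. The initial values are denoted by $T_{\eps0}$ and $\psi_{\eps0}$.

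The variable $x$ ranges over the torus or over a bounded $C^1$ domain $\Omega\subset\mathbb R^3$ with outer normal $n$. In the second case let $\Sigma=\partial\Omega\times\Sp$ and $\Sigma_\pm=\{(x,\beta)\in\Sigma:\pm\beta\cdot n>0\}$. The wall reflects part of the radiation and lets in a given intensity $\psi_b$:
\begin{equation}\label{eq:bpsi}
\psi_\eps=\alpha\psi_b+(1-\alpha)L\psi_\eps\quad\text{on }\Sigma_-,
\end{equation}
where $0<\alpha<1$ and $L\psi(\beta)=\psi(\beta-2(\beta\cdot n)n)$. For the temperature there are three cases:
\begin{enumerate}[label=(\Alph*)]
\item the torus, $\Omega=\mathbb T^3$;
\item the Dirichlet condition $T_\eps=T_b$ on $\partial\Omega$;
\item the Robin condition $\eps^r\partial_nT_\eps+T_\eps=T_b$ on $\partial\Omega$, with $r\ge0$.
\end{enumerate}
We set $\kappa=\eps^r$ in case (C) and $\kappa=0$ otherwise, so that the boundary condition always reads $\kappa\partial_nT_\eps+T_\eps=T_b$. In case (A), all boundary terms and conditions are to be omitted.

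\subsection{Formal derivation of the limit system}
Equation \eqref{eq:psi} suggests that $\psi_\eps\approx T_\eps^4-\eps\beta\cdot\nabla T_\eps^4$. We insert this in the conservation law
\[
\partial_t(T_\eps+\langle\psi_\eps\rangle)=\Delta T_\eps-\eps^{-1}\nabla\cdot\langle\beta\psi_\eps\rangle
\]
and use $\langle\beta\otimes\beta\rangle=\frac{4\pi}3\mathrm{Id}$. With
\[
U(T)=T+4\pi T^4,\qquad \Phi(T)=T+\frac{4\pi}3T^4,
\]
the expected limit problem is
\begin{equation}\label{eq:lim}
\partial_tU(\Tb)=\Delta\Phi(\Tb),\qquad \Tb(0)=\Tb_0,\qquad \Tb=T_b\ \text{ on }\partial\Omega.
\end{equation}

\subsection{Main results of the paper}
Fix an arbitrary time $\tau>0$, and put $Q=(0,\tau)\times\Omega$ and $\Gamma=(0,\tau)\times\partial\Omega$. The hypotheses are those of Ghattassi, Huo and Masmoudi \cite[Theorems 1 and 5]{GHM}.
\begin{itemize}
\item \textbf{Class of data.} All data are nonnegative, and
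\begin{equation}\label{eq:data}
T_{\eps0}\in L^5(\Omega),\quad \psi_{\eps0}\in L^2(\Omega\times\Sp),\quad \psi_b=T_b^4\in L^2(\Gamma)\ \text{ for every }\tau.
\end{equation}
\item \textbf{Well-prepared initial data.} As $\eps\to0$,
\begin{equation}\label{eq:wp}
T_{\eps0}\to\Tb_0\ \text{ in }L^5(\Omega),\qquad \psi_{\eps0}\to\Tb_0^4\ \text{ in }L^2(\Omega\times\Sp).
\end{equation}
\end{itemize}
We call a function $\Theta$ on $Q$ \emph{regular} if
\[
\inf\Theta>0,\qquad \Theta,\ \partial_t\Theta,\ \nabla\Theta,\ \nabla^2\Theta\in L^\infty(Q),\qquad \nabla\partial_t\Theta\in L^2(Q).
\]
A regular solution of \eqref{eq:lim} is what we mean by a strong solution with a positive lower bound. This asks for fewer derivatives than are used in \cite[Section 4]{GHM}. We put $s=2$, $1$, $\min(1,r)$ in cases (A), (B), (C), respectively.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:data}. The following hold in each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}.
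\begin{enumerate}
\item \textbf{Existence.} The system \eqref{eq:T}--\eqref{eq:psi}, with its initial and boundary conditions, has a unique global nonnegative weak solution.
\item \textbf{Diffusive limit.} Under \eqref{eq:wp}, problem \eqref{eq:lim} has a unique weak solution $\Tb$, and
\[
T_\eps\to\Tb\ \text{ in }L^8(Q),\qquad \psi_\eps\to\Tb^4\ \text{ in }L^2(Q\times\Sp).
\]
\item \textbf{Rate of convergence.} Let $\Tb$ be a regular solution of \eqref{eq:lim}, and let
\[
D_\eps=\|T_\eps-\Tb\|_{L^2(\Omega)}^2+\|T_\eps-\Tb\|_{L^5(\Omega)}^5+\|\psi_\eps-\Tb^4\|^2_{L^2(\Omega\times\Sp)}.
\]
There is a constant $C=C(\Omega,\alpha,\tau,\Tb)$ such that, for $0\le t\le\tau$,
\begin{equation}\label{eq:rate}
\|T_\eps(t)-\Tb(t)\|_{L^4(\Omega)}^4\le D_\eps(t)\le CD_\eps(0)+C\eps^s.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:corr}
Theorem \ref{thm:main} is \cite[Theorem 1]{GHM}, with two points made correct.

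(a) In \cite{GHM} weak solutions satisfy $T_\eps^{5/2}\in L^2(0,\tau;H^1)$. In case (B) this forces $T_b^{5/2}\in L^2(0,\tau;H^{1/2}(\partial\Omega))$, which fails when $T_b$ jumps across a smooth curve. The proof there uses a smooth extension of $T_b$. To keep all the data \eqref{eq:data}, we impose Dirichlet conditions by transposition. Our solution has the regularity required in \cite{GHM} in cases (A) and (C), and in case (B) for Lipschitz $T_b$. Moreover, it coincides with the solution of \cite{GHM} whenever the latter exists; see Theorem \ref{thm:ex} and Remark \ref{rem:class}.

(b) The rate is printed in \cite[Theorem 1]{GHM} with $\|T_{\eps0}-\Tb_0\|_{L^4}^4$ in place of $D_\eps(0)$. This is false: on the torus take $\Tb=1$, $T_\eps=1+\sqrt\eps$ and $\psi_\eps=T_\eps^4$. The error in $\psi_\eps$ then contributes a term of order $\eps$, while the bound is of order $\eps^2$. The proof in \cite[Section 4]{GHM} starts from the initial relative entropy, which is comparable to $D_\eps(0)$ up to $O(\eps^2)$, and \eqref{eq:rate} is the estimate in that form. If the $T_{\eps0}$ are uniformly bounded, or if $\psi_{\eps0}=T_{\eps0}^4$, the $L^5$ term in $D_\eps(0)$ can be replaced by $\|T_{\eps0}-\Tb_0\|_{L^4}^4$, as in \cite[Theorem 6]{GHM}. The corrected intensity $\overline\psi=\Tb^4+O(\eps)$ used there may replace $\Tb^4$, since $s\le2$.
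\end{rem}

The proof in \cite{GHM} sets up a Galerkin scheme for each boundary condition. It obtains strong convergence from a lemma on products of weakly convergent sequences and from Young measures, identifies the limits of the traces, and makes further entropy computations for the rate. Our proof rests on three observations, each of which applies to all cases at once. First, the system preserves order, so that solutions are increasing limits of solutions of linear problems. Second, a relative entropy inequality written for an arbitrary regular function contains the uniform bounds, the boundary values and the rate. Third, the slope of $\Phi\circ U^{-1}$ lies between $\frac13$ and $1$. This makes \eqref{eq:lim} a fixed point problem for a contraction, and it lets us estimate the distance to its solution directly. The only results we quote are the basic theories of the linear heat and transport equations. When $T_b$ is the trace of a regular function, the corrector $h$ below vanishes, and Lemma \ref{lem:h} and the last step of Lemma \ref{lem:unif} can be skipped.

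Diffusion limits in radiative transfer were established in \cite{BGP,BGPS}, and for smooth solutions of a model with conduction in \cite{KS}. Later work treats steady boundary layers \cite{GHM2} and initial layers for smooth data on the torus \cite{Li}. We know of no other proof of the theorem of \cite{GHM}.

Most of our tools have a history. Monotone iteration is used for radiative transfer in \cite{GP,GHM3}, and the $L^1$ argument for uniqueness goes back to Mercier \cite{Me}. The relative entropy built on $T^5/5+\psi^2/2$ is that of \cite{GHM}, following the method of \cite{Da}. Entropies relative to an extension of the boundary data appear in \cite{GHM,GS}. The functional in Section \ref{sec:limit} combines the $H^{-1}$ monotonicity of nonlinear diffusion \cite{Br} with the flux correction used in hypocoercivity \cite{DMS}. See \cite{EGKM} for related test functions in bounded domains, and \cite{EMY} for hypocoercivity in a nonlinear diffusion limit on the torus. The contraction in Lemma \ref{lem:lim} is a perturbation argument of the kind used in \cite{CDF}. Lemma \ref{lem:rellich} is a form of the Rellich--Ne\v cas inequality \cite{Ne}, which we prove by Savar\'e's translation method \cite{Sa}.

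Section \ref{sec:ex} contains the energy inequality and the construction of solutions. We pass to the limit in Section \ref{sec:limit} and read off the rate in Section \ref{sec:rate}. Two linear estimates near the boundary are proved in Appendix \ref{app}.

\textbf{Notations:} $\|\cdot\|_X$ is the norm of $L^2(X)$, with integration in $\beta$ understood for functions that depend on $\beta$. The sets $\Sigma$ and $\Sigma_\pm$ carry the measure $|\beta\cdot n|\,d\beta\,dS$. Constants $C$ depend on $\Omega,\alpha,\tau$. Constants $K$ may also depend on the comparison function $\Theta$. Neither depends on $\eps$, and we drop the index $\eps$ from solutions inside proofs.

In cases (B) and (C) we fix a defining function $d\in C^1(\mathbb R^3)$, positive in $\Omega$ and negative outside $\overline\Omega$, with $|\nabla d|\le1$ and $\nabla d\ne0$ on $\partial\Omega$. We also fix a smooth compactly supported vector field $\nu$ with $\nu\cdot\nabla d\ge1$ near $\partial\Omega$. Let $\Omega_\ell=\{0<d<\ell\}$ and $Q_\ell=(0,\tau)\times\Omega_\ell$. Integration along the flow lines of $\nu$ gives, for Lipschitz $y$ and $\varphi\in H^1_0(\Omega)$,
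\begin{equation}\label{eq:geo}
\frac1\ell\int_\Omega e^{-d/\ell}|y|\le C\int_{\partial\Omega}|y|+C\ell\|y\|_{W^{1,\infty}},\qquad
\|\varphi\|_{\Omega_\ell}\le C\ell\|\nabla\varphi\|_{\Omega_{C\ell}}.
\end{equation}
Mollifying the indicator of $\{d>\ell/2\}$ gives a smooth cutoff $0\le\chi_\ell\le1$ that equals $1$ on $\{d\ge\ell\}$, vanishes on $\{d<\ell/4\}$, and satisfies $|\nabla^j\chi_\ell|\le C\ell^{-j}$ for $j=1,2$. On the torus, $\chi_\ell=1$, $\Omega_\ell$ is empty and $H^1_0=H^1$.

\section{Global existence of weak solutions}\label{sec:ex}

\subsection{Definition of weak solutions}
Let
\[
V_\kappa=\{\varphi\in H^1(\Omega):\ \Delta\varphi\in L^2(\Omega),\ \kappa\partial_n\varphi+\varphi=0\text{ on }\partial\Omega\}.
\]
Its elements have $\partial_n\varphi\in L^2(\partial\Omega)$; for $\kappa=0$ this is Lemma \ref{lem:rellich}. A \emph{test function} is an element of $H^1(0,\tau;L^2)\cap L^2(0,\tau;V_\kappa)$ with $\varphi(\tau)=0$. Let $\lambda\ge0$ and $F\in L^2(Q)$. By the spectral theorem, exactly one test function solves $-\partial_t\varphi-\Delta\varphi+\lambda\varphi=F$, and it satisfies
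\begin{equation}\label{eq:back}
\|\Delta\varphi\|_Q^2+2\lambda\|\nabla\varphi\|_Q^2\le\|F\|_Q^2,\qquad \|\varphi\|_Q+\|\varphi(0)\|_{H^1}\le C\|F\|_Q.
\end{equation}
We say that $y\in L^2(Q)$ solves
\begin{equation}\label{eq:heat}
\partial_ty-\Delta y+\lambda y=F,\qquad y(0)=y_0,\qquad \kappa\partial_ny+y=y_b
\end{equation}
if, for all test functions,
\begin{equation}\label{eq:transp}
\int_Qy\,(-\partial_t\varphi-\Delta\varphi+\lambda\varphi)=\int_QF\varphi+\int_\Omega y_0\varphi(0)-\int_\Gamma y_b\,\partial_n\varphi.
\end{equation}
By \eqref{eq:back} and the Riesz theorem, there is exactly one solution for $F,y_0,y_b\in L^2$, and it depends continuously on them. Green's formula shows that it is the usual variational solution, in $L^2(0,\tau;H^1)\cap C([0,\tau];L^2)$, in cases (A) and (C), and in case (B) if $y_b$ is Lipschitz. By approximation of $y_b$, nonnegative data always give a nonnegative solution.

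We also use the following classical facts about
\begin{equation}\label{eq:tr}
\partial_t\psi+\eps^{-1}\beta\cdot\nabla\psi+\eps^{-2}\psi=F;
\end{equation}
see \cite{Ba} and \cite[Chapter XXI]{DL}. If $F$, the initial value and the incoming trace are square integrable, there is a unique solution $\psi\in C([0,\tau];L^2)$, given by integration along characteristics. It is nonnegative for nonnegative data, its outgoing trace is square integrable, and Green's formula applies to $\psi^2$ and $|\psi|$. In particular, when the other data vanish, the map from the incoming to the outgoing trace has norm at most $1$. Since $L$ is an isometry, a Neumann series of ratio $1-\alpha$ solves \eqref{eq:tr} with the condition \eqref{eq:bpsi}. The solution is again unique among those with square integrable traces, continuous in the data, and nonnegative for nonnegative data.

\begin{definition}\label{def:weak}
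A weak solution is a nonnegative pair $(T_\eps,\psi_\eps)$, in $L^8(Q)\times L^2(Q\times\Sp)$ for every $\tau$, such that $T_\eps$ solves \eqref{eq:heat} with $\lambda=0$, $F=\eps^{-2}\langle\psi_\eps-T_\eps^4\rangle$ and data $T_{\eps0},T_b$, and $\psi_\eps$ solves \eqref{eq:tr}, \eqref{eq:bpsi} with $F=\eps^{-2}T_\eps^4$ and initial value $\psi_{\eps0}$.
\end{definition}

\subsection{The energy inequality}
We compare a weak solution $(T,\psi)$ with an arbitrary regular function $\Theta$. Its residual in the limit equation and its corrected intensity are
\[
E=\partial_tU(\Theta)-\Delta\Phi(\Theta),\qquad \Psi=\Theta^4-\eps\beta\cdot\nabla\Theta^4.
\]
Let $\cS y_b$ denote the solution of \eqref{eq:heat} with $\lambda=\eps^{-2}$, $F=0$ and $y_0=0$. The corrector
\[
h=\cS(T_b-\Theta)
\]
removes the mismatch in the boundary data. By Lemma \ref{lem:h} it lies in $L^8(Q)$, and on the torus $h=0$. With $\cB(y)=|y|^3y$, define
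\begin{gather*}
g=T-h-\Theta,\qquad f=\psi-\Psi,\qquad q=\psi-T^4+\eps\beta\cdot\nabla\Theta^4,\\
b=\cB(\Theta+g)-\Theta^4,\qquad e=T^4-\cB(T-h).
\end{gather*}
Thus $f=b+e+q$, and $e=0$ if $h=0$. The relative entropy is
\[
H=\int_\Omega\eta+\frac12\|f\|_\Omega^2,\qquad \eta=\int_0^g\big(\cB(\Theta+y)-\Theta^4\big)\,dy.
\]
From $|b|\ge\frac12\Theta^3|g|$ and $|b|\ge\frac18g^4$ we obtain the lower bound in
\begin{equation}\label{eq:eta}
K^{-1}(g^2+|g|^5)\le\eta\le K(g^2+|g|^5).
\end{equation}

\begin{lemma}\label{lem:ent}
Let $Z=\|T_b^4-\Theta^4\|_\Gamma^2+\eps^{-1}\int_Q(e^2+|bh|)$. For $0\le t\le\tau$,
\begin{multline}\label{eq:ent}
H(t)+\int_0^t\Big(\frac{\|q\|_\Omega^2}{2\eps^2}+\frac{\alpha\|f\|_\Sigma^2}{4\eps}\Big)\\
\le H(0)+\int_0^t\!\!\int_\Omega\big(K(g^2+g^4)+|bE|\big)+K\eps^s+\frac{CZ}\eps.
\end{multline}
\end{lemma}

\begin{proof}
Put $R=\partial_t\Psi-(\beta\cdot\nabla)^2\Theta^4$. Then $\|R\|_Q\le K$ and $E=\partial_t\Theta-\Delta\Theta+\langle R\rangle$, so that
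\begin{align}
\partial_tg-\Delta g&=\eps^{-2}(\langle q\rangle+h)+\langle R\rangle-E,\label{eq:g}\\
\partial_tf+\eps^{-1}\beta\cdot\nabla f&=-\eps^{-2}q-R.\label{eq:f}
\end{align}
On the boundary $\kappa\partial_ng+g=-\kappa\partial_n\Theta$, so $g$ is a variational solution in every case. We multiply \eqref{eq:g} by $b$ and \eqref{eq:f} by $f$, and integrate over $(0,t)$ and the remaining variables.

\textbf{The right-hand sides.} Since $f-b=q+e$, they add up to the integral of
\[
\frac{bh}{\eps^2}-bE-\Big\langle(q+e)\Big(\frac q{\eps^2}+R\Big)\Big\rangle
\le-\frac{\langle q^2\rangle}{2\eps^2}+|bE|+\frac{|bh|+Ce^2}{\eps^2}+C\eps^2\langle R^2\rangle.
\]

\textbf{The transport terms.} On $\Sigma_-$ we have $f=(1-\alpha)Lf+\alpha f_b$, where $|f_b|\le|T_b^4-\Theta^4|+K\eps$. By convexity, $\|f\|_{\Sigma_-}^2\le(1-\alpha)\|f\|_{\Sigma_+}^2+\alpha\|f_b\|_{\Sigma_-}^2$. Hence the boundary term in Green's formula satisfies
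\[
\frac1{2\eps}\big(\|f\|_{\Sigma_+}^2-\|f\|_{\Sigma_-}^2\big)\ge\frac\alpha{4\eps}\|f\|_\Sigma^2-\frac C\eps\|T_b^4-\Theta^4\|_{\partial\Omega}^2-K\eps.
\]

\textbf{The heat terms.} The Taylor remainders
\[
P=b-\cB'(\Theta)g,\qquad P_1=\cB'(\Theta+g)-\cB'(\Theta)-\cB''(\Theta)g
\]
satisfy $|P|+|P_1|\le K(g^2+g^4)$ and $|P|\le K|b|$. The chain rule gives
\[
b\,\partial_tg=\partial_t\eta-P\partial_t\Theta,\qquad
\nabla b\cdot\nabla g=\cB'(\Theta+g)|\nabla g|^2+\nabla P\cdot\nabla\Theta-P_1|\nabla\Theta|^2.
\]
We discard the nonnegative term $\cB'|\nabla g|^2$ and integrate $\nabla P\cdot\nabla\Theta$ by parts. A boundary term appears only in case (C), and its integrand is
\[
\kappa^{-1}bg+(b+P)\partial_n\Theta\ge|b|\big(\kappa^{-1}|g|-K\big)\ge-K\kappa.
\]
Indeed, the middle expression is negative only where $|g|\le K\kappa$, and there $|b|\le K\kappa$. Therefore
\begin{equation}\label{eq:heatpart}
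\Big[\int_\Omega\eta\Big]_0^t\le\int_0^t\!\!\int_\Omega\big(b\,(\partial_tg-\Delta g)+K(g^2+g^4)\big)+K\kappa.
\end{equation}
To justify this computation, first replace $\cB$ by the $C^1$ function that equals $\cB$ on $[-k,k]$ and is affine on either side, with $k>\sup\Theta+1$. Then $b$ is an admissible multiplier, and the bounds used above are uniform in $k$. As $k\to\infty$, the truncated $\eta$ increases to $\eta$. The truncated $b$ converges to $b$ in $L^2(Q)$ by dominated convergence, because $T,h\in L^8(Q)$. This proves \eqref{eq:heatpart}.

Adding the three contributions gives \eqref{eq:ent}.
\end{proof}

The next lemma says that the solution is close to equilibrium, and that it is close to $\Theta$ in a boundary layer of width $\eps$. Let $N$ be a bound for $\|T_{\eps0}\|_{L^5}$, $\|\psi_{\eps0}\|_{L^2}$, $\|T_b\|_{L^8(\Gamma)}$ and $\|\Theta\|_{L^8(\Gamma)}$. Until the end of Section \ref{sec:limit}, $C$ and $K$ may also depend on $N$.

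\begin{lemma}\label{lem:unif}
Let $\delta=\|T_b-\Theta\|_{L^8(\Gamma)}$, with $\delta=0$ on the torus. Every weak solution satisfies
\begin{equation}\label{eq:unif}
\eps\sup_{t\le\tau}\|\psi(t)\|_\Omega^2+\frac1\eps\|\psi-T^4\|_Q^2+\frac1\eps\|T^4-\Theta^4\|_{Q_\eps}^2\le C\delta+K\eps.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the dissipation.} By \eqref{eq:eta} and Young's inequality, the integrand $K(g^2+g^4)+|bE|$ in \eqref{eq:ent} is at most $\eta+K$. Also $H(0)\le K$. Gronwall's lemma gives
\begin{equation}\label{eq:X}
X:=\eps\sup_{t\le\tau}H+\frac1\eps\|q\|_Q^2+\int_0^\tau\|f\|_\Sigma^2\le CZ+K\eps.
\end{equation}
On the torus $Z=0$, and we are done.

\textbf{Step 2: the layer.} Put
\[
m=\exp\Big(-\frac d{2\eps}\Big),\qquad d\mu=\frac m\eps\,dx\,dt,\qquad a=T^4-\Theta^4=f-q,\qquad I=\int_Qa^2\,d\mu.
\]
Note that $\int\langle q^2\rangle d\mu\le X$ and $\eps\|a\|_Q^2\le CX$. We multiply \eqref{eq:f} by $2\eps m(\beta\cdot\nu)f$ and apply Green's formula. The terms on $\Sigma$ and at $t=0,\tau$ are bounded by $CX$. Keeping on the left the term in which $m$ is differentiated, we find
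\[
\int_Q\big\langle(\beta\cdot\nu)(\beta\cdot\nabla d)f^2\big\rangle\,d\mu
\le CX+C\int_Q\big\langle\eps f^2+|f|(|q|+\eps^2|R|)\big\rangle\,d\mu.
\]
Substitute $f=a+q$. The part of the left side that is quadratic in $a$ equals $\frac{4\pi}3\int(\nu\cdot\nabla d)a^2d\mu$. This is at least $\frac{4\pi}3I-CX$, because the density of $\mu$ is at most $C\eps$ wherever $\nu\cdot\nabla d<1$. Young's inequality now gives $I\le CX+C\eps I+K\eps$. For small $\eps$ we absorb $C\eps I$, and otherwise we use $I\le\eps^{-1}\|a\|_Q^2\le C\eps^{-2}X$. In both cases
\begin{equation}\label{eq:I}
I\le CX+K\eps.
\end{equation}

\textbf{Step 3: the corrector.} Let $\tilde h=h/m$. Lemma \ref{lem:h} and \eqref{eq:geo} give
\[
\|\tilde h\|_{L^8(\mu)}\le C\delta,\qquad \int_Q(1+\Theta^8+T^8)\,d\mu\le C(1+I)+K\eps.
\]
Since $|e|\le C|h|(T+|h|)^3$, we have $e^2+|bh|\le Cm|\tilde h|(1+\Theta+T+|\tilde h|)^7$. As $\delta\le2N$, H\"older's inequality yields
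\[
Z\le C\delta\,(1+I+K\eps)^{7/8}.
\]
All these quantities are finite. Combining this with \eqref{eq:X}, \eqref{eq:I} and Young's inequality, we obtain $X+I\le C\delta+K\eps$. This implies \eqref{eq:unif}, because $|\psi-f|\le K$, $|\psi-T^4-q|\le K\eps$, and $m\ge\frac12$ on $\Omega_\eps$.
\end{proof}

\subsection{Construction of the solution}

\begin{theorem}\label{thm:ex}
Under \eqref{eq:data} there is exactly one weak solution. In cases {\rm(A)} and {\rm(C)}, and in case {\rm(B)} if $T_b$ is Lipschitz, it satisfies
\begin{equation}\label{eq:class}
T_\eps\in L^\infty(0,\tau;L^5)\cap C([0,\tau];L^2),\qquad T_\eps,\ T_\eps^{5/2}\in L^2(0,\tau;H^1).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Uniqueness.} Let $(T,\psi)$ and $(T',\psi')$ have the same data. Then $T-T'$ is a variational solution with homogeneous boundary condition. Multiply the equations for the differences by (approximations of) $\operatorname{sgn}(T-T')$ and $\operatorname{sgn}(\psi-\psi')$. The boundary terms have the good sign. Since $T-T'$ and $T^4-T'^4$ have the same sign, the coupling terms add up to a nonpositive quantity. Hence $\int_\Omega(|T-T'|+\langle|\psi-\psi'|\rangle)$ stays zero.

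\textbf{Bounded data.} Truncate $T_{\eps0},T_b$ at height $M$ and $\psi_{\eps0},\psi_b$ at height $M^4$. Take $\lambda\ge16\pi M^3\eps^{-2}$. Starting from $(T_0,\psi_0)=(0,0)$, solve
\begin{align*}
(\partial_t-\Delta+\lambda)T_{j+1}&=\lambda T_j-4\pi\eps^{-2}T_j^4+\eps^{-2}\langle\psi_j\rangle,\\
(\partial_t+\eps^{-1}\beta\cdot\nabla+\eps^{-2})\psi_{j+1}&=\eps^{-2}T_j^4
\end{align*}
with the truncated data. The right-hand sides are nondecreasing functions of $(T_j,\psi_j)\in[0,M]\times[0,M^4]$, and the constant pair $(M,M^4)$ is a supersolution. So the iterates increase and stay below $(M,M^4)$. Their limit is a weak solution $(T^M,\psi^M)$.

\textbf{General data.} By uniqueness, $(T^M,\psi^M)$ does not depend on $\lambda$. Using the same $\lambda$ for two values of $M$, we see that it increases with $M$. Lemma \ref{lem:unif} with $\Theta=1$ bounds it in $L^8(Q)\times L^2(Q\times\Sp)$, uniformly in $M$. It therefore converges in that space by monotone convergence. The limit is a weak solution, by continuity of the two linear problems. Uniqueness allows us to let $\tau\to\infty$.

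\textbf{Regularity.} In the cases listed, $T$ is a variational solution with a source $F\in L^2(Q)$. Test its equation with $\min\{(T-M)_+,k\}^4$, where now $M=\sup_\Gamma T_b$ in case (B) and $M=0$ otherwise. The source contributes at most $\|F\|_Q\|T^4\|_Q$, and the Robin term at most $\kappa^{-1}\int_\Gamma T_b^5$. Letting $k\to\infty$ gives $(T-M)_+\in L^\infty(0,\tau;L^5)$ and $\nabla(T-M)_+^{5/2}\in L^2(Q)$. Together with $\nabla T\in L^2(Q)$, this proves \eqref{eq:class}.
\end{proof}

\begin{rem}\label{rem:class}
A solution in the sense of \cite{GHM}, where the boundary values of $T_\eps$ are $H^1$ traces, has $T_\eps\in L^{25/3}(Q)$ by interpolation and satisfies \eqref{eq:transp} by Green's formula. It is therefore the solution constructed above.

In cases (A) and (C), adding Green's formula for $\psi^2$ to the last step of the proof gives
\begin{multline*}
\Big[\tfrac15\|T\|_{L^5}^5+\tfrac12\|\psi\|_\Omega^2\Big]_0^t+\int_0^t\Big(\tfrac{16}{25}\|\nabla T^{5/2}\|_\Omega^2+\eps^{-2}\|\psi-T^4\|_\Omega^2\Big)\\
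\le\int_0^t\Big(\kappa^{-1}\|T_b\|_{L^5(\partial\Omega)}^5+\eps^{-1}\|\psi_b\|_{\Sigma_-}^2\Big),
\end{multline*}
with right-hand side zero on the torus. This inequality can replace Lemma \ref{lem:unif} in the construction. So in case (C) existence also holds for unrelated nonnegative $T_b\in L^5(\Gamma)$ and $\psi_b\in L^2(0,\tau;L^2(\Sigma_-))$, as in \cite[Theorem 4]{GHM}.
\end{rem}

\section{Passage to the limit with a duality method}\label{sec:limit}

Put $\sigma(u)=u-\Phi(U^{-1}(u))$ for $u\ge0$, and $\sigma(u)=0$ for $u<0$. Since $\frac13U'\le\Phi'\le U'$ on $[0,\infty)$, we have
\begin{equation}\label{eq:sigma}
0\le\sigma'\le\tfrac23.
\end{equation}
In terms of $u=U(\Tb)$ the limit equation is $\partial_tu-\Delta u=-\Delta\sigma(u)$. We say that $u\in L^2(Q)$ solves it with data $(u_0,T_b)$ if
\begin{equation}\label{eq:limw}
\int_Qu\,(-\partial_t\varphi-\Delta\varphi)=-\int_Q\sigma(u)\Delta\varphi+\int_\Omega u_0\varphi(0)-\int_\Gamma\Phi(T_b)\,\partial_n\varphi
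\end{equation}
for all test functions with $\kappa=0$. A \emph{weak solution} of \eqref{eq:lim} is a function $\Tb\ge0$ such that $U(\Tb)$ is a solution with data $(U(\Tb_0),T_b)$.

\begin{lemma}\label{lem:lim}
For $u_0\in L^2(\Omega)$ and $0\le T_b\in L^8(\Gamma)$, problem \eqref{eq:limw} has a unique solution. Two solutions satisfy
\begin{equation}\label{eq:stab}
\|u-u'\|_Q\le C\|u_0-u_0'\|_{H^{-1}}+C\|\Phi(T_b)-\Phi(T_b')\|_\Gamma.
\end{equation}
If $T_b$ is the trace of a Lipschitz function $\Theta\ge0$ (with $\Theta=1$ on the torus), then $u-U(\Theta)$ belongs to $L^2(0,\tau;H^1_0)$, with a bound in terms of $\Theta$ and $\|u_0\|_\Omega$.
\end{lemma}

\begin{proof}
For $v\in L^2(Q)$, define $u=\cF v$ by \eqref{eq:limw} with $\sigma(v)$ in place of $\sigma(u)$. By \eqref{eq:back}, \eqref{eq:sigma} and Lemma \ref{lem:rellich}, this is well defined, and $\|\cF v-\cF'v'\|_Q$ is at most $\frac23\|v-v'\|_Q$ plus the right side of \eqref{eq:stab}. Here $\cF'$ is the map for the primed data. The contraction principle gives existence, uniqueness and \eqref{eq:stab}.

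Now let $T_b=\Theta$ on $\Gamma$ and $v-U(\Theta)\in L^2(0,\tau;H^1_0)$. Then $\cF v$ is the variational solution of $\partial_tu-\Delta u=-\Delta\sigma(v)$ with boundary value $U(\Theta)$. Testing with $\cF v-U(\Theta)$ gives
\[
\|\nabla(\cF v-U(\Theta))\|_Q\le\tfrac23\|\nabla(v-U(\Theta))\|_Q+K+\|u_0\|_\Omega.
\]
So the iterates that start from $U(\Theta)$ are bounded in $U(\Theta)+L^2(0,\tau;H^1_0)$, and their limit obeys the same bound.
\end{proof}

In particular, for Lipschitz $T_b$ the condition $\Tb=T_b$ holds in the sense of $H^1$ traces. Part (2) of Theorem \ref{thm:main} is contained in the following result, which needs less than \eqref{eq:wp}.

\begin{theorem}\label{thm:lim}
Assume \eqref{eq:data}, with initial data bounded in $L^5\times L^2$. Suppose that $u_{\eps0}:=T_{\eps0}+\langle\psi_{\eps0}\rangle$ converges in $H^{-1}(\Omega)$ to $U(\Tb_0)$, where $0\le\Tb_0\in L^8(\Omega)$. Then \eqref{eq:lim} has a unique weak solution $\Tb$, and $(T_\eps,\psi_\eps)\to(\Tb,\Tb^4)$ in $L^8(Q)\times L^2(Q\times\Sp)$.
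\end{theorem}

\begin{proof}
Choose a smooth positive $\Theta$ with $\delta=\|T_b-\Theta\|_{L^8(\Gamma)}\le1$; on the torus take $\Theta=1$. The bound $N$ can be taken independent of this choice. Let $u_*$ solve \eqref{eq:limw} with data $(u_{\eps0},\Theta)$. By Lemma \ref{lem:lim}, the norm of $u_*-U(\Theta)$ in $L^2(0,\tau;H^1_0)$ is at most $K$. Put
\[
p=\psi-T^4,\qquad w=U(T)-u_*,\qquad v=\Phi(T)-u_*+\sigma(u_*).
\]
By \eqref{eq:sigma}, $|v|\le|w|$ and $vw\ge\frac13w^2$. We shall estimate $w$ in terms of
\[
\Lambda^2=\eps^{-1}\big(\|p\|_Q^2+\|w\|_{Q_\eps}^2\big).
\]
Split $w=(U(T)-U(\Theta))-(u_*-U(\Theta))$. For the first part use \eqref{eq:unif}, the inequality $|T-\Theta|^4\le|T^4-\Theta^4|$ and $|Q_\eps|\le C\eps$. For the second use \eqref{eq:geo}. This gives
\begin{equation}\label{eq:Lam}
\limsup_{\eps\to0}\Lambda^2\le C\delta^{1/4}.
\end{equation}

\textbf{The $H^{-1}$ identity.} Let $u=T+\langle\psi\rangle$, $J=\langle\beta\psi\rangle=\langle\beta p\rangle$ and $\Pi=\langle\beta\otimes\beta\,p\rangle$. In the sense of distributions,
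\begin{equation}\label{eq:mom}
\partial_tu=\Delta T-\eps^{-1}\nabla\cdot J,\qquad
\eps\partial_tJ+\eps^{-1}J=-\tfrac{4\pi}3\nabla T^4-\nabla\cdot\Pi.
\end{equation}
With $\chi=\chi_\eps$, define
\[
z=\chi(u-u_*)=\chi(w+\langle p\rangle),\qquad -\Delta\varphi=z,\quad\varphi(t)\in H^1_0(\Omega),\qquad \zeta=\chi\varphi.
\]
On the torus $z$ has mean zero by conservation of mass, and we take $\varphi$ of mean zero. We record two bounds on $\zeta$.

First, $\Delta\zeta+\chi z=2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi$ is supported in $\Omega_\eps$. Since $\zeta$ has compact support, $\|\nabla^2\zeta\|_Q=\|\Delta\zeta\|_Q$. Hence \eqref{eq:geo} and Lemma \ref{lem:rellich} give
\begin{equation}\label{eq:z1}
\|\Delta\zeta+\chi z\|_Q+\|\nabla^2\zeta\|_Q\le C\eps^{-1/2}\|z\|_Q\le C\eps^{-1/2}(\|w\|_Q+\Lambda).
\end{equation}

Second, $\partial_tz=\chi\nabla\cdot\big(\nabla T-\nabla(u_*-\sigma(u_*))-\eps^{-1}J\big)$. The interior energy estimate for \eqref{eq:T}, with multiplier $\chi_{\eps/4}^2T$, gives
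\[
\eps\|\chi_{\eps/4}\nabla T\|_Q\le C\big(\|T_{\eps0}\|_\Omega+\|T\|_Q+\|p\|_Q\big),
\]
and $\|T\|_Q\le\|w\|_Q+K$. Moreover $\chi_{\eps/4}=1$ on the support of $\chi$, and multiplication by $\chi$ is bounded on $H^1_0$ uniformly in $\eps$, by \eqref{eq:geo}. Therefore
\begin{equation}\label{eq:z2}
\eps\|\nabla\partial_t\zeta\|_Q\le C(\|w\|_Q+\|p\|_Q)+K.
\end{equation}

These bounds allow us to differentiate
\[
Y(t)=\frac12\|\nabla\varphi\|_\Omega^2+\eps\int_\Omega J\cdot\nabla\zeta.
\]
By \eqref{eq:mom}, the first term has derivative $\int_\Omega\big((T-u_*+\sigma(u_*))\Delta\zeta+\eps^{-1}J\cdot\nabla\zeta\big)$. The second term cancels the singular part of this expression. Since $z(0)=0$, we arrive at
\begin{equation}\label{eq:Y}
Y(\tau)=\int_Q\big(v\Delta\zeta+\Pi:\nabla^2\zeta+\eps J\cdot\nabla\partial_t\zeta\big).
\end{equation}

\textbf{Convergence.} By Young's inequality and \eqref{eq:unif}, $Y(\tau)\ge-C\eps^2\|\psi(\tau)\|_\Omega^2\ge-K\eps$. The main part of the right side of \eqref{eq:Y} is
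\[
-\int_Qv\chi z\le-\tfrac13\|\chi w\|_Q^2+C\|w\|_Q\|p\|_Q\le-\tfrac13\|w\|_Q^2+C\Lambda(\|w\|_Q+\Lambda).
\]
The norms $\|v\|_{Q_\eps}$, $\|\Pi\|_Q$ and $\|J\|_Q$ are at most $C\sqrt\eps\,\Lambda$. So by \eqref{eq:z1} and \eqref{eq:z2}, the remaining terms are bounded by $C\Lambda(\|w\|_Q+\Lambda)+K\eps$. It follows that
\[
\|w\|_Q^2\le C\Lambda^2+K\eps.
\]
Let $\overline u$ solve \eqref{eq:limw} with data $(U(\Tb_0),T_b)$. From \eqref{eq:Lam} and \eqref{eq:stab} we get
\[
\limsup_{\eps\to0}\|U(T_\eps)-\overline u\|_Q\le C\delta^{1/8}.
\]
Here $C$ does not depend on $\Theta$, and $\delta$ can be made arbitrarily small. Thus $U(T_\eps)\to\overline u$ in $L^2(Q)$. In particular $\overline u\ge0$, and $\Tb=U^{-1}(\overline u)$ is the unique weak solution of \eqref{eq:lim}. Finally,
\[
|T_\eps-\Tb|^4\le|T_\eps^4-\Tb^4|\le|U(T_\eps)-\overline u|,
\]
and $\psi_\eps-T_\eps^4\to0$ in $L^2(Q\times\Sp)$ by \eqref{eq:unif}.
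\end{proof}

\section{Rate of convergence by the relative entropy method}\label{sec:rate}

The rate requires no new computation.

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(3)}]
Apply Lemma \ref{lem:ent} with $\Theta=\Tb$. Since $\Tb$ solves \eqref{eq:lim} and equals $T_b$ on $\Gamma$, the quantities $E$, $h$, $e$ and $Z$ all vanish, and $g=T_\eps-\Tb$. By \eqref{eq:eta} and the inequality $g^4\le g^2+|g|^5$, estimate \eqref{eq:ent} becomes
\[
H(t)\le H(0)+K\int_0^tH+K\eps^s.
\]
Gronwall's lemma gives $H(t)\le K(H(0)+\eps^s)$. By \eqref{eq:eta} and $|\Psi-\Tb^4|\le K\eps$, we have $D_\eps\le K(H+\eps^2)$ and $H\le K(D_\eps+\eps^2)$. This proves \eqref{eq:rate}.
\end{proof}

\appendix
\section{Lemmas used near the boundary}\label{app}

\begin{lemma}\label{lem:rellich}
If $\varphi\in H^1_0(\Omega)$ and $\Delta\varphi\in L^2(\Omega)$, then $\partial_n\varphi\in L^2(\partial\Omega)$, and for all $\ell>0$
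\[
\ell^{-1}\|\nabla\varphi\|_{\Omega_\ell}^2+\|\partial_n\varphi\|_{\partial\Omega}^2\le C\|\nabla\varphi\|_\Omega\|\Delta\varphi\|_\Omega\le C\|\Delta\varphi\|_\Omega^2.
\]
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\|\nabla\varphi\|_\Omega\le C\|\Delta\varphi\|_\Omega$, so we may assume that $\ell$ is small. Extend $\varphi$ by zero and set $\tilde\varphi(x)=\varphi(x-2\ell\nu(x))$. This function vanishes where $d<\ell$, and so it belongs to $H^1_0(\Omega)$. A change of variables gives
\[
\|\nabla\tilde\varphi\|_\Omega^2\le(1+C\ell)\|\nabla\varphi\|_\Omega^2,\qquad \|\tilde\varphi-\varphi\|_\Omega\le C\ell\|\nabla\varphi\|_\Omega.
\]
Hence
\begin{align*}
\|\nabla\varphi\|_{\Omega_\ell}^2\le\|\nabla(\tilde\varphi-\varphi)\|_\Omega^2
&=\|\nabla\tilde\varphi\|_\Omega^2-\|\nabla\varphi\|_\Omega^2+2\int_\Omega(\tilde\varphi-\varphi)\Delta\varphi\\
&\le C\ell\|\nabla\varphi\|_\Omega\|\Delta\varphi\|_\Omega.
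\end{align*}
For smooth $y$, Green's formula with the function $(1-\chi_\ell)y$ shows that the pairing of $\partial_n\varphi$ with $y$ equals $-\lim_{\ell\to0}\int_\Omega y\,\nabla\varphi\cdot\nabla\chi_\ell$. By the bound just proved and \eqref{eq:geo}, its modulus is at most $C(\|\nabla\varphi\|_\Omega\|\Delta\varphi\|_\Omega)^{1/2}\|y\|_{\partial\Omega}$.
\end{proof}

\begin{lemma}\label{lem:h}
Let $m=\exp(-d/(2\eps))$. For every $\kappa\ge0$ and $y\in L^8(\Gamma)$,
\[
\int_Q|\cS y/m|^8\le C\eps\int_\Gamma|y|^8.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:SL2}
\|\cS y\|_Q^2\le C\eps\|y\|_\Gamma^2.
\end{equation}
For $\kappa=0$ this follows from \eqref{eq:transp} by duality, because \eqref{eq:back} with $\lambda=\eps^{-2}$ and Lemma \ref{lem:rellich} give $\|\partial_n\varphi\|_\Gamma^2\le C\eps\|F\|_Q^2$. For $\kappa>0$, testing the equation with $\cS y$ gives $\int_\Gamma(y-\cS y)\,\cS y\ge0$, so that $\|\cS y\|_\Gamma\le\|y\|_\Gamma$. We then apply the case $\kappa=0$ with the trace of $\cS y$ as Dirichlet datum.

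Next, $0\le\cS1\le1$. The ball of radius $\ell=d(x)$ about $x$ lies in $\Omega$. On this ball, compare $\cS1$ with the radial solution of $\eps^2\Delta\rho=\rho$ that equals $1$ on the boundary sphere. At the centre this gives
\[
\cS1(t,x)\le\frac{\ell/\eps}{\sinh(\ell/\eps)}\le Cm(x)^{4/3}.
\]
H\"older's inequality for the positive operator $\cS$ now yields
\[
|\cS y|\le\big(\cS(y^4)\big)^{1/4}(\cS1)^{3/4}\le Cm\big(\cS(y^4)\big)^{1/4}.
\]
It remains to apply \eqref{eq:SL2} to $y^4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. Bardos, \emph{Probl\`emes aux limites pour les \'equations aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels; th\'eor\`emes d'approximation; application \`a l'\'equation de transport}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 185--233.

\bibitem{BGP} C. Bardos, F. Golse and B. Perthame, \emph{The Rosseland approximation for the radiative transfer equations}, Comm. Pure Appl. Math. 40 (1987), 691--721.

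\bibitem{BGPS} C. Bardos, F. Golse, B. Perthame and R. Sentis, \emph{The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation}, J. Funct. Anal. 77 (1988), 434--460.

\bibitem{Br} H. Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101--156.

\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, \emph{Improved duality estimates and applications to reaction-diffusion equations}, Comm. Partial Differential Equations 39 (2014), 1185--1204.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 6, Springer, 1993.

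\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013), 177--239.

\bibitem{EMY} J. Evans, D. Morris and H. Yolda\c s, \emph{On a class of nonlinear BGK-type kinetic equations with density dependent collision rates}, arXiv:2503.14225.

\bibitem{GHM} M. Ghattassi, X. Huo and N. Masmoudi, \emph{On the diffusive limits of radiative heat transfer system I: well-prepared initial and boundary conditions}, SIAM J. Math. Anal. 54 (2022); arXiv:2007.13209. Theorem numbers refer to the arXiv version.

\bibitem{GHM2} M. Ghattassi, X. Huo and N. Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: boundary layers}, arXiv:2210.16681.

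\bibitem{GHM3} M. Ghattassi, X. Huo and N. Masmoudi, \emph{Stability of the nonlinear Milne problem for radiative heat transfer system}, arXiv:2207.10769.

\bibitem{GP} F. Golse and O. Pironneau, \emph{Radiative transfer in a fluid}, arXiv:2112.14228.

\bibitem{GS} F. Golse and F. Salvarani, \emph{The nonlinear diffusion limit for generalized Carleman models: the initial-boundary value problem}, Nonlinearity 20 (2007), 927--942.

\bibitem{KS} A. Klar and C. Schmeiser, \emph{Numerical passage from radiative heat transfer to nonlinear diffusion models}, Math. Models Methods Appl. Sci. 11 (2001), 749--767.

\bibitem{Li} L. Li, \emph{Equilibrium-diffusion limit of the radiation model}, arXiv:2504.18094.

\bibitem{Me} B. Mercier, \emph{Application of accretive operators theory to the radiative transfer equations}, SIAM J. Math. Anal. 18 (1987), 393--408.

\bibitem{Ne} J. Ne\v cas, \emph{Sur les \'equations diff\'erentielles aux d\'eriv\'ees partielles du type elliptique du deuxi\`eme ordre}, Czechoslovak Math. J. 14 (1964), 125--146.

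\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\end{thebibliography}

\end{document}
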